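\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{exa}[thm]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\bX}{\mathbf X}
\newcommand{\bD}{\mathbf D}
\newcommand{\bE}{\mathbf E}

\begin{document}
\title{Vanishing cycles, algebraic hypersurfaces and the Schwarz potential conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Khavinson and Shapiro conjectured that solutions of the Cauchy problem for the Laplace equation with entire data can be continued as far as one particular solution, the Schwarz potential. We prove this branch by branch, in all dimensions and degrees at least three, for every nonsingular algebraic hypersurface that is transversal at infinity and has reduced characteristic locus. The same holds for the Helmholtz equation. A compact real quartic in $\R^4$ shows that algebraicity alone does not suffice.
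\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the analytic continuation of solutions of the Cauchy problem for the Laplace operator. Its data are a hypersurface $X\subseteq\C^n$, a smooth non-characteristic point $x^0\in X$, entire functions $f,g$ and a number $k\in\C$. By the Cauchy--Kovalevskaya theorem, there is a unique holomorphic germ $v$ at $x^0$ with
\begin{equation}\label{eq:CP}
(\Delta+k^2)v=f,\qquad v=g\ \text{ and }\ \nabla v=\nabla g\ \text{ on }X .
\end{equation}
Although the data are entire, $v$ usually develops singularities. Locating them amounts, for instance, to continuing the exterior Newtonian potential of a body into its interior.

For $k=0$, $f=0$ and $g=\frac12\sum x_i^2$, the solution is called the \emph{Schwarz potential} of $X$. The \emph{Schwarz potential conjecture} of Khavinson and Shapiro (\cite{KS}, see also \cite{Sh,KL}) predicts that every harmonic solution with entire Cauchy data extends wherever the Schwarz potential does. We understand extension as analytic continuation along paths.

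In the plane, such questions are answered by the Schwarz function of a curve. Quadrics in $\C^n$ were treated by Johnsson \cite{Jo}. Leray's theory \cite{Le1} describes the singularities locally, near characteristic points of $X$. The closest earlier work is that of Sternin and Shatalov \cite{SS1,SS2}, who localize the singularities for algebraic $X$ by means of an integral transform and obtain the conjecture in a generic sense (see also \cite{Lu}). We replace genericity by three conditions that can be checked on the equation, and we compare the solutions on each sheet separately. This requires more than knowing the set over which singularities lie, since the Schwarz potential may be regular on a sheet on which another solution is not.

\begin{dfn}\label{def:adm}
Let $n\ge3$, and let $\psi\in\C[x_1,\dots,x_n]$ have degree $d\ge3$, leading form $\psi_d$ and gradient $\nu$. We call $X=\{\psi=0\}$ \textbf{admissible} if the following hold.
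\begin{enumerate}
\item[(T1)] The gradient $\nu$ has no zero on $X$.
\item[(T2)] If $x\neq0$ and $\psi_d(x)=0$, then $x$ and $\nabla\psi_d(x)$ are linearly independent.
\item[(T3)] The \textbf{characteristic locus} $Z=\{\psi=\nu\cdot\nu=0\}$ is a reduced scheme.
\end{enumerate}
\end{dfn}

By Euler's identity, (T2) says that the hypersurface $\{\psi_d=0\}$ of $\PP^{n-1}$ is smooth and transversal to the quadric $\{x\cdot x=0\}$. For example, every nonsingular hypersurface $x_1^4+\dots+x_n^4+(\text{terms of lower degree})=0$ is admissible (Example~\ref{ex:adm}). Our results are as follows.

\begin{thm}[Theorem~\ref{thm:cont}, Corollary~\ref{cor:pot} and Proposition~\ref{prop:quartic}]\label{thm:main}\leavevmode
\begin{enumerate}
\item Let $X$ be admissible and $x^0\in X\setminus Z$. For all entire $f,g$ and all $k\in\C$, the solution of \eqref{eq:CP} can be continued along every path in $\C^n$ along which the Schwarz potential can be continued.
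\item If a bounded domain in $\R^n$ is bounded by an admissible real hypersurface, then the exterior potential of any entire density continues into the domain along every path along which that of the constant density does.
\item Let $\Gamma\subseteq\R^4$ be the smooth compact hypersurface given by $x_1^2(x\cdot x)-3x_1^2+1=0$ and $x_1<0$. There is a real path, starting on $\Gamma$ and running in its exterior, along which the Schwarz potential can be continued, while the harmonic function with Cauchy data $x_1^3$ cannot.
\end{enumerate}
\end{thm}

The quartic in point 3 violates (T2). We do not classify all algebraic hypersurfaces satisfying the conjecture, and we do not know whether (T3) can be omitted.

The proof of point 1 has three ingredients. First, we obtain all solutions from integrals over one family of relative cycles, which is independent of the data. This is the complex form of M.~Riesz's solution of the wave equation \cite{Ri}, used in the spirit of \cite{Le3,SS2} and of Vassiliev's work on Newtonian potentials \cite{Va}.

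Second, we have to exclude that the contributions of several vanishing cycles cancel for the Schwarz potential without cancelling for other data. This could only happen if $X$ had a positive-dimensional family of double normals. We rule out such families by the maximum principle, for every $X$ satisfying (T1) and (T2).

Third, the Picard--Lefschetz formula attaches a single integer to each branch at a general singular point. We show that the Schwarz potential is singular whenever this integer is non-zero.

\medskip
\emph{Outline:} Section~\ref{sec:geom} studies the tangencies of $X$ with isotropic cones. The integral representation is given in Section~\ref{sec:per}, and its ramification is determined in Section~\ref{sec:ram}. Section~\ref{sec:cont} contains the continuation theorem and the quartic example.

\medskip
\emph{Notations:} We write $x\cdot y=\sum x_iy_i$ for the complex bilinear form and $\|x\|$ for the Hermitian norm. We put $q_y(x)=(x-y)\cdot(x-y)$, so that $\Lambda_y=\{q_y=0\}$ is the isotropic cone with vertex $y$. The solution of $\Delta u=f$ with zero Cauchy data is denoted by $u_f$. Thus the Schwarz potential equals $\frac12\,x\cdot x-nu_1$, and it has the same continuation properties as $u_1$. Homology has integer coefficients, and chains are compact and piecewise smooth.

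\section{Isotropic cones tangent to a hypersurface}\label{sec:geom}

In this section $X$ is admissible. We show that a general isotropic cone tangent to $X$ touches it at a single point, and does so non-degenerately. We begin with an estimate.

\begin{lem}\label{lem:est}
There is $c>0$ such that for all $x\in X$ and $\lambda\in\C$,
\[
\|\nu(x)\|\ge c(1+\|x\|)^{d-1}
\qquad\text{and}\qquad
1+\|x+\lambda\nu(x)\|\ge c\bigl(\|x\|+\|\lambda\nu(x)\|\bigr).
\]
\end{lem}
\begin{proof}
On a bounded part of $X$, this follows from (T1) and the triangle inequality. As $x\to\infty$ in $X$, every limit of the pair $(x/\|x\|,\ \nu(x)/\|x\|^{d-1})$ has the form $(e,\nabla\psi_d(e))$ with $\|e\|=1$ and $\psi_d(e)=0$. By (T2), these limits lie in a compact set of linearly independent pairs. This gives both inequalities for large $\|x\|$.
\end{proof}

\begin{prop}\label{prop:normals}
There are only finitely many pairs of distinct points $x,x'\in X$ such that $x'-x$, $\nu(x)$ and $\nu(x')$ are proportional.
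\end{prop}
\begin{proof}
Consider the closed algebraic set
\[
T=\bigl\{(x,t)\in X\times\C \ \big|\ x':=x+t\nu(x)\in X,\ \ \nu(x')\wedge\nu(x)=0\bigr\}.
\]
For $(x,t)\in T$ we can write $x=x'+\lambda\nu(x')$ with $\lambda\nu(x')=-t\nu(x)$. The second inequality of Lemma~\ref{lem:est} at $x'$ gives $1+\|x\|\ge c|t|\,\|\nu(x)\|$. Together with the first inequality at $x$, this yields
\[
|t|\le c^{-2}(1+\|x\|)^{2-d}.
\]
Since $d\ge3$, the function $t$ tends to zero at infinity on $T$. On an irreducible component of positive dimension, $|t|$ therefore attains its maximum, and so $t$ is constant. Such a component is unbounded, so the constant is zero. Hence $T\cap\{t\ne0\}$ is finite.
\end{proof}

Consider now the map
\[
\Phi\colon Z\times\C\longrightarrow\C^n,\qquad (x,\lambda)\longmapsto x+\lambda\nu(x),
\]
and let $D$ be its image. A point $x\in X$ is critical for $q_y|_X$ if and only if $y=x+\lambda\nu(x)$ for some $\lambda$, and the critical value is then $\lambda^2\,\nu\cdot\nu$. For $y\notin X$, the fibre $\Phi^{-1}(y)$ thus corresponds to the critical points with value zero. These are the points at which $\Lambda_y$ is tangent to $X$.

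\begin{prop}\label{prop:morse}
The set $D$ is closed and algebraic, and its components have dimension $n-1$. There is a closed algebraic set $E\subseteq D$ of dimension at most $n-2$, containing $D\cap X$ and the singular locus of $D$, with the following property. For $y\in D\setminus E$, the function $q_y|_X$ has exactly one critical point with value zero, and this point is non-degenerate.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:est}, $\Phi$ is proper, hence finite. On $Z_{\rm reg}\times\C$ we have
\begin{equation}\label{eq:normal}
\nu\cdot d\Phi=d\psi+(\nu\cdot\nu)\,d\lambda+\tfrac\lambda2\,d(\nu\cdot\nu)=0 .
\end{equation}
So $d\Phi$ has rank at most $n-1$, and $\dim Z\le n-2$. As $Z$ is given by two equations, it has pure dimension $n-2$, and $D$ has pure dimension $n-1$.

After removing a closed set $E$ of smaller dimension, we may assume that $D\setminus E$ is smooth, that its preimage lies in $Z_{\rm reg}\times\C$, and that $\Phi$ is a local isomorphism onto $D$ there. By \eqref{eq:normal}, we then have $T_yD=\nu(x)^\perp$ whenever $y=\Phi(x,\lambda)\notin E$. The normals of $D$ are thus isotropic. Since $\dim Z=n-2$, it follows that $D$ and $X$ have no common component, and we add $D\cap X$ to $E$.

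If $y\in D\setminus E$ has two preimages $(x,\lambda)\neq(x',\lambda')$, then $x\ne x'$ and $\nu(x)^\perp=\nu(x')^\perp$. Hence $x,x'$ is one of the pairs of Proposition~\ref{prop:normals}, and $y$ lies on the line joining them. As $n\ge3$, we may add these finitely many lines to $E$.

Finally, let $y=\Phi(x,\lambda)\notin E$, so that $\lambda\ne0$, and let $H$ be the Hessian matrix of $\psi$ at $x$. The Hessian of $q_y|_X$ at $x$ is the restriction of $2(I+\lambda H)$ to $\nu^\perp$. A vector $v$ in its kernel satisfies $v+\lambda Hv=s\nu$ for some $s\in\C$. Taking the product with $\nu$ gives $H\nu\cdot v=0$. Thus $v$ lies in the Zariski tangent space of the scheme $Z$, which by (T3) is the tangent space of $Z_{\rm reg}$. Now $d\Phi(v,-s)=v+\lambda Hv-s\nu=0$, and therefore $v=0$.
\end{proof}

\begin{exa}\label{ex:adm}
A general polynomial of degree $d\geq 3$ is admissible. Conditions (T1) and (T2) follow from Bertini's theorem. The pairs $(\psi,x)$ with $\psi(x)=\nu\cdot\nu(x)=0$ and $\nu(x)\ne0$ form a smooth scheme, so (T3) follows from generic smoothness.

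Condition (T3) also holds whenever the scheme $\{\psi_d=\nabla\psi_d\cdot\nabla\psi_d=0\}\subseteq\PP^{n-1}$ is smooth of codimension two. Indeed, the homogenized equations of $Z$ then define a complete intersection which is smooth along the hyperplane at infinity. All its components meet this hyperplane, so it is generically reduced, hence reduced.

Take $\psi_d=\sum x_i^d$ with $d\in\{3,4\}$. At a point violating (T2) or this last criterion, the non-zero numbers $x_i^{d-2}$ would all be equal. The non-zero numbers $x_i^d$ would then be equal as well, which contradicts $\psi_d(x)=0$. So every nonsingular hypersurface with this leading form is admissible.
\end{exa}

\section{Solutions of the Cauchy problem as periods}\label{sec:per}

We treat both parities of $n$, as well as the Helmholtz equation, by Hadamard's method of descent. Fix an even number $N=2m+2>n$, and write $\bX,\bD,\bE\subseteq\C^N$ for the products of $X,D,E$ with $\C^{N-n}$. In this section and the next, $q_y$, $\Lambda_y$ and $\Delta$ refer to $\C^N$. The additional variables only add a non-degenerate quadratic form to $q_y|_X$, so the description of the critical points in Section~\ref{sec:geom} remains valid for $\bX,\bD,\bE$. We put $Y_y=\bX\cup\Lambda_y$.

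\subsection{The family of relative cycles}

\begin{lem}\label{lem:triv}
The pairs $(\C^N,Y_y)$ form a smoothly locally trivial family over $\C^N\setminus(\bX\cup\bD)$. Near a point $y_0\in\bD\setminus\bE$, the same holds after removing a small ball around the point $p$ at which $\Lambda_{y_0}$ touches $\bX$, provided that the boundary of the ball is transversal to $\bX$, $\Lambda_{y_0}$ and their intersection.
\end{lem}
\begin{proof}
We work in $\PP^N$, with coordinates $(x_0:x':x'')$, where $x'\in\C^n$ and $x''\in\C^{N-n}$. Let $y_0\notin\bX$, and let $Q_y$ be the homogenization of $q_y$. Consider a point of $\overline{\Lambda}_{y_0}$ which is neither the vertex nor a finite point of tangency with $\bX$. We claim that, in an affine chart near this point, there is a holomorphic vector field $\theta$ tangent to $\overline{\bX}$ and to $\{x_0=0\}$ with $\theta(Q_{y_0})\ne0$.

At finite points this is transversality. At a point at infinity with $x''=0$, it follows from (T2). At a point at infinity with some $x''_j\ne0$, another coordinate is non-zero too, because the point is isotropic. We use that coordinate to define the chart and take $\theta=\partial/\partial x''_j$.

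Now let $v$ be a constant vector field in the variable $y$. We lift it locally to $\PP^N\times\C^N$. Near the points just considered we take $v-(v(Q)/\theta(Q))\,\theta$. Near the vertex we translate $x$ and $y$ simultaneously, and away from $\overline\Lambda_{y_0}$ we keep $x$ fixed. All these lifts preserve $\overline\bX$, $\{x_0=0\}$ and $\{Q_y(x)=0\}$. In the second situation, transversality allows us to choose them tangent to the boundary of the ball as well. We glue the lifts by a partition of unity. Since $\PP^N$ is compact, their flows give the trivialization.
\end{proof}

The groups $H_N(\C^N,Y_y)$ therefore form a local system on $\C^N\setminus(\bX\cup\bD)$. For a local section $\gamma$ and an entire function $F$ on $\C^N$, put
\[
W_{F,\gamma}(y)=\int_{\gamma_y}F\,dx,\qquad dx=dx_1\wedge\dots\wedge dx_N .
\]
This is well defined, since $F\,dx$ is closed and vanishes on complex hypersurfaces. Let $\sigma_y$ be the part of $\partial\gamma_y$ lying on $\Lambda_y$. The lift of $v$ is tangent to $\bX$, and along $\Lambda_y$ it differs from the translation by $v$ by a tangent field. Cartan's formula therefore gives
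\begin{equation}\label{eq:der}
\partial_vW_{F,\gamma}=\int_{\sigma_y}\iota_v(F\,dx).
\end{equation}
This is complex linear in $v$. Hence $W_{F,\gamma}$ is holomorphic, and it continues along all paths in $\C^N\setminus(\bX\cup\bD)$.

\subsection{The initial cycle}

\begin{prop}\label{prop:riesz}
Near a non-characteristic point of $\bX$, there are a section $\gamma$ and a constant $c_N\ne0$ such that $u_F=c_N^{-1}\Delta^mW_{F,\gamma}$ for all entire $F$.
\end{prop}
\begin{proof}
After a complex Euclidean motion, the point is $0$ and $\bX=\{x_1=\varphi(x_2,\dots,x_N)\}$, where $\varphi$ vanishes to second order. For $y$ near $0$, let $r(y)$ be the holomorphic signed distance from $y$ to $\bX$. The Morse lemma with parameters gives coordinates $\xi$ on $\bX$, depending holomorphically on $y$, with $q_y|_{\bX}=r(y)^2+\xi\cdot\xi$.

Let $\gamma_y$ be the union of the straight segments from $y$ to the disc
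\[
\{\xi=i\,r(y)\eta\mid\eta\in\R^{N-1},\ \|\eta\|\le1\}\subseteq\bX .
\]
Its boundary lies in $Y_y$. Its natural parametrization is holomorphic in $y$, and the derivatives with respect to the $N$ parameters are divisible by $r(y)$. So $W_{F,\gamma}$ is holomorphic near $0$ and divisible by $r^N$. Consequently $\Delta^mW_{F,\gamma}$ has zero Cauchy data, and it remains to prove
\begin{equation}\label{eq:riesz}
\Delta^{m+1}W_{F,\gamma}=c_NF .
\end{equation}

Suppose first that $\varphi$ is real on $i\R^{N-1}$. On the Minkowski space $\R\times i\R^{N-1}$, the operator $\Delta$ is the wave operator and $\bX$ is spacelike near $0$. For $y$ in this space and to the future of $\bX$, the cycle $\gamma_y$ is the part of the past cone of $y$ lying above $\bX$. The characteristic function $\chi$ of the solid future cone satisfies $\square^{m+1}\chi=2^{N-1}\pi^m m!\,\delta$ by \cite{Ri}. This proves \eqref{eq:riesz}, with $c_N=\pm i^{N-1}2^{N-1}\pi^m m!$, first for these $y$ and then for all $y$ near $0$.

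In general, write $\varphi=\varphi_1+i\varphi_2$ with $\varphi_1,\varphi_2$ real on $i\R^{N-1}$. On a fixed neighbourhood of $0$, the construction for $\varphi_1+s\varphi_2$ depends holomorphically on $s$ for $|s|<2$. Since \eqref{eq:riesz} holds for real $s$, it holds for $s=i$.
\end{proof}

\section{Ramification of the periods}\label{sec:ram}

We fix $y_0\in\bD\setminus\bE$ and determine the behaviour of an arbitrary branch near this point. Let $p$ be the point of tangency of $\Lambda_{y_0}$ and $\bX$.

By Proposition~\ref{prop:morse} and the Morse lemma, $q_y|_\bX=\kappa(y)+\xi\cdot\xi$ in coordinates $\xi$ near $p$ that depend holomorphically on $y$. We have $\kappa(y_0)=0$ and $\nabla\kappa(y_0)=2(y_0-p)\ne0$, so $\kappa$ is a local equation of $\bD$. Extend $\xi$ to a neighbourhood of $p$ in $\C^N$ and put $t=q_y-\kappa(y)-\xi\cdot\xi$. Then $(t,\xi)$ are coordinates, and for small $\rho\in\C$,
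\[
\bX=\{t=0\},\qquad \{q_y=\rho\}=\{t+\xi\cdot\xi=\tau\},\qquad\text{where }\tau=\rho-\kappa(y).
\]
The \emph{vanishing cell} between these hypersurfaces is
\[
\delta=\bigl\{(t,\xi)=(\tau s,\sqrt\tau\,\eta)\ \big|\ s\ge0,\ \eta\in\R^{N-1},\ s+\|\eta\|^2\le1\bigr\}.
\]
Terms that are odd in $\eta$ integrate to zero, so
\begin{equation}\label{eq:cell}
V_F(y,\rho):=\int_\delta F\,dx=\tau^{m+3/2}\,a_F(y,\rho),
\end{equation}
where $a_F$ is holomorphic near $(y_0,0)$ and $a_1(y_0,0)\ne0$.

The next statement is the Picard--Lefschetz theorem for a simple pinch (see \cite{Le3,Ph,Va}). We recall the proof, since our hypersurfaces are singular and non-compact.

\begin{lem}\label{lem:PL}
For every branch $\gamma$ near $y_0$ there is $\ell\in\Z$ such that, for all entire $F$, the function $W_{F,\gamma}(y)-\frac\ell2V_F(y,0)$ extends holomorphically to $y_0$.
\end{lem}
\begin{proof}
We put $\rho=0$. Let $B$ be a small closed ball in the coordinates $(t,\xi)$. By Lemma~\ref{lem:triv} and excision, the monodromy around $\bD$ acts trivially on $H_N(\C^N,Y_y\cup B)$. For $\tau\ne0$, the set $Y_y\cap B$ is the union of two contractible sets, which meet in the Milnor fibre $M=\{t=0,\ \xi\cdot\xi=\tau\}\cap B\simeq S^{N-2}$. Hence $H_N(B,Y_y\cap B)=\Z\delta$. The exact sequence of the triple $(\C^N,Y_y\cup B,Y_y)$ now shows that the monodromy sends $\gamma$ to $\gamma-\ell\delta$ for some $\ell\in\Z$. It sends $\delta$ to $-\delta$, because $N-1$ is odd. The function in the statement is therefore single-valued, and it suffices to bound $W_{F,\gamma}$ while $\arg\tau$ remains bounded.

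Cut $\gamma$ along $\partial B$, and transport its outer part by the trivialization of Lemma~\ref{lem:triv}. The integral over this part is bounded. On $B$, integration in $t$ gives $F\,dx=d\alpha$ with $\alpha|_\bX=0$. As $\Lambda_y\cap B$ is a graph over $\xi$, we have $\alpha|_{\Lambda_y}=d\beta$ with $\beta$ holomorphic in $(\xi,y)$. By two applications of Stokes' theorem, the inner integral equals $\int_{c}\beta$ up to bounded integrals over transported chains in $\partial B$. Here $c$ is a relative cycle of $(M,\partial M)$ whose boundary is transported as well.

The group $H_{N-2}(M,\partial M)$ is generated by the disc
\[
\bigl\{\xi=\sqrt\tau\,\bigl(\sqrt{1+\|\eta\|^2},\,i\eta\bigr)\ \big|\ \eta\in\R^{N-2}\bigr\}\cap B .
\]
This disc has bounded volume, and its boundary converges smoothly when $\tau\to0$ and $\arg\tau$ converges. Modulo boundaries, $c$ is thus a fixed multiple of this disc plus a chain of bounded volume in $\partial M$. Since $\beta|_M$ is closed, $\int_c\beta$ is bounded.
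\end{proof}

We still have to see that $\Delta^m$ does not annihilate the singular part.

\begin{lem}\label{lem:nonzero}
We have $\Delta^m\bigl(V_F(y,0)\bigr)=\kappa(y)^{3/2}\,b_F(y)$, where $b_F$ is holomorphic near $y_0$ and $b_1(y_0)\ne0$.
\end{lem}
\begin{proof}
Let $\sigma$ be the face of $\delta$ on $\{q_y=\rho\}$. As in \eqref{eq:der}, the derivatives $\partial_\rho V_F$ and $\partial_{y_j}V_F$ are the integrals over $\sigma$ of $F\,dx/dq_y$ and of $2(x_j-y_j)F\,dx/dq_y$. Let $\Theta$ be a Leray tube around $\sigma$ with boundary in $\bX$. The residue formula \cite{Le3} gives
\[
\partial_\rho V_F=\frac1{2\pi i}\int_\Theta\frac{F\,dx}{q_y-\rho},\qquad
\partial_{y_j}V_F=\frac1{2\pi i}\int_\Theta\frac{2(x_j-y_j)F\,dx}{q_y-\rho}.
\]
The tube can be kept fixed under small changes of $(y,\rho)$. Hence
\[
\Delta_yV_F=\frac1{2\pi i}\int_\Theta\Bigl(\frac{4q_y}{(q_y-\rho)^2}-\frac{2N}{q_y-\rho}\Bigr)F\,dx
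=4\rho\,\partial_\rho^2V_F-4m\,\partial_\rho V_F .
\]
Differentiating $j$ times, we find $\Delta_y\partial_\rho^jV_F=4(j-m)\,\partial_\rho^{j+1}V_F$ on $\{\rho=0\}$. Therefore $\Delta_y^mV_F=(-4)^m m!\,\partial_\rho^mV_F$ on $\{\rho=0\}$, and the claim follows from \eqref{eq:cell}.
\end{proof}

\begin{cor}\label{cor:local}
Let $\gamma$ be a branch near $y_0\in\bD\setminus\bE$. If $\Delta^mW_{1,\gamma}$ extends holomorphically to $y_0$, then so does $\Delta^mW_{F,\gamma}$ for every entire $F$.
\end{cor}
\begin{proof}
By the two lemmas, $\Delta^mW_{F,\gamma}$ is the sum of a holomorphic function and $\frac\ell2\kappa^{3/2}b_F$. The hypothesis forces $\ell=0$, and $\ell$ does not depend on $F$.
\end{proof}

\section{The Schwarz potential conjecture for algebraic hypersurfaces}\label{sec:cont}

We now combine the previous results to prove Theorem~\ref{thm:main}.

\subsection{Admissible hypersurfaces}

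We need Zerner's theorem (\cite{Ze}, \cite[Theorem 9.4.7]{Ho}). It states that a holomorphic solution of $\Delta u=F$, with $F$ entire, which is defined on one side of a real $C^1$ hypersurface $\{h=0\}$, extends across every point at which $\sum_j(\partial h/\partial x_j)^2\ne0$.

\begin{thm}\label{thm:cont}
Let $X$ be admissible and $x^0\in X\setminus Z$. Let $R$ be a simply connected complex manifold with a locally biholomorphic map to $\C^n$ and a base point over $x^0$. If the Schwarz potential extends holomorphically to $R$, then so does the solution of \eqref{eq:CP}, for all entire $f,g$ and all $k\in\C$.
\end{thm}
\begin{proof}
Put $\mathbf R=R\times\C^{N-n}$, and let $\Sigma_0\subseteq\Sigma\subseteq\mathbf R$ be the preimages of $\bE$ and of $\bX\cup\bD$. By uniqueness, the solution $u_1$ for $\bX$ is the pull-back of the one for $X$. So it is holomorphic on $\mathbf R$.

Let $F$ be entire on $\C^N$. By Proposition~\ref{prop:riesz}, $u_F$ continues along all paths in $\mathbf R\setminus\Sigma$. Every branch solves $\Delta u=F$, and it has the form $c_N^{-1}\Delta^mW_{F,\gamma}$ with $c_N^{-1}\Delta^mW_{1,\gamma}=u_1$.

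We claim that every branch extends holomorphically to every point of $\Sigma\setminus\Sigma_0$. Over $\bD\setminus\bE$, this is Corollary~\ref{cor:local}. A point of $\bX\setminus\bD$ is non-characteristic, because $Z\subseteq D$. There we restrict the branch to the side $\operatorname{Re}\psi>0$ and apply Zerner's theorem.

As $\mathbf R$ is simply connected, $\pi_1(\mathbf R\setminus\Sigma)$ is generated by conjugates of small loops around $\Sigma\setminus\Sigma_0$. Hence $u_F$ is single-valued, and holomorphic on $\mathbf R\setminus\Sigma_0$. Since $\Sigma_0$ has codimension at least two, $u_F$ extends to $\mathbf R$.

Finally, let $v$ solve \eqref{eq:CP}. Then $e^{kx_{n+1}}(v-g)=u_F$ for the entire function $F=e^{kx_{n+1}}(f-\Delta g-k^2g)$. Restricting to $R\times\{0\}$ proves the theorem.
\end{proof}

Point 1 of Theorem~\ref{thm:main} follows by taking for $R$ the universal cover of the Riemann domain of existence of the Schwarz potential. If $\psi$ is real, then $Z$ has no real points by (T1), so $x^0$ can be any real point of $X$.

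\begin{cor}\label{cor:pot}
Let $\psi$ be real and admissible, and let $\Omega\subseteq\R^n$ be a bounded domain whose boundary is a union of components of $X\cap\R^n$. For an entire function $f$, let $U_f$ be the Newtonian potential of the density $f$ on $\Omega$. If the exterior part of $U_1$ continues along a path from $\partial\Omega$ into $\Omega$, then so does the exterior part of $U_f$.
\end{cor}
\begin{proof}
Normalize the potential so that $\Delta U_f=f$ in $\Omega$, where it is real analytic. Near $\partial\Omega$, consider the function equal to $U_f$ outside $\Omega$ and to $U_f-u_f$ inside. It is $C^1$ and harmonic on both sides, hence harmonic. So the exterior potential continues along a path in $\Omega$ if and only if $u_f$ does.
\end{proof}

\subsection{A real quartic}

We conclude with point 3 of Theorem~\ref{thm:main}. We use the classical reduction of axially symmetric problems in $\R^4$ to the plane, as in \cite{Ka,EL}.

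\begin{prop}\label{prop:quartic}
Let $\Gamma=\{x\in\R^4\mid x_1^2(x\cdot x)-3x_1^2+1=0,\ x_1<0\}$ and $a=(1-\sqrt5)/2$. Starting from $(a,0,0,0)\in\Gamma$, the function $u_1$ continues along the half-line $x_1\ge a$ of the $x_1$-axis, and from there to the whole exterior of a large ball. The corresponding continuation of $u_{x_1}$ is unbounded near the points of the negative $x_1$-axis outside this ball.
\end{prop}
\begin{proof}
Write $s=x_1$ and $r^2=x_2^2+x_3^2+x_4^2$, and put $z=s+ir$, $w=s-ir$. The hypersurface $\Gamma$ is obtained by rotating a smooth oval of the curve
\[
C:\quad r^2=Y(s),\qquad Y(s)=3-s^2-s^{-2}.
\]
The right end of this oval is $(a,0)$, and $z$ is a local coordinate on $C$ there. For axially symmetric functions, $\Delta u=f$ is equivalent to $4\,\partial_z\partial_w(ru)=rf$.

Let $f\in\{1,s\}$ and $P=r^3f/6$, so that $4P_{zw}=rf$. Let $p(z)$ be a primitive of $-P_z\,dz$ on $C$ near $(a,0)$, and put $V=P(z,w)+p(z)-p(w)$. Then $V_z=0$ on $C$. The exchange of $z$ and $w$ preserves $C$ and changes the sign of $V$. So $V_w=0$ on $C$ as well, and since $V$ vanishes at $(a,0)$, it vanishes on $C$. Moreover, $V/r$ is holomorphic in $(s,r^2)$. It follows that
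\[
u_f=\frac{r^2f}{6}+\frac{p(z)-p(w)}{r}.
\]
A direct calculation gives
\[
p=-\frac{r^3f}{12}-\frac{i\,r^4f'}{48}+\frac i4\int Y(s)f(s)\,ds ,
\]
where $(s,r)$ now denotes the point of $C$ with coordinate $z$.

On the arc $a\le s<0$, $ir=\sqrt{-Y(s)}\ge0$ of $C$, the coordinate $z$ increases from $a$ to $+\infty$ without critical points. Near the end of this arc, $s$ and $r$ are meromorphic functions of $1/z$, with $s\sim-1/z$. Thus $p$ continues along $[a,\infty)$, and then along all paths in $\{|z|>R_0\}$ for large $R_0$. We have
\[
\int Y\,ds=3s-\frac{s^3}3+\frac1s,\qquad
\int Ys\,ds=\frac{3s^2}2-\frac{s^4}4-\log(-s).
\]

For $f=1$, the function $p$ is therefore single-valued on $\{|z|>R_0\}$. At real points we have $w=\bar z$ and $|z|=\|x\|$. Hence $u_1$ is real analytic on $\{\|x\|>R_0\}$, including the axis.

For $f=s$, the function $p-\frac i4\log z$ is single-valued. Hence $u_{x_1}$ differs from a real analytic function on $\{\|x\|>R_0\}$ by $-\arg(z)/(2r)$, where $r\ge0$ and $0\le\arg z<\pi$. This term is unbounded near the negative axis.
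\end{proof}

The harmonic function with Cauchy data $x_1^3$ is $x_1^3-6u_{x_1}$. The path required in Theorem~\ref{thm:main} follows the $x_1$-axis to the right of $\Gamma$, and then a large semicircle to the negative axis.

\end{document}
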